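# The Cohomology of Moduli Spaces of Stable $n$-pointed Curves and the Plancherel Measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every cohomology group $H^{2k}(\overline M_{0,n})$ is asymptotically proportional, as a representation of $\mathbb S_n$, to a tensor power $(\mathbb C^N)^{\otimes n}$. This holds uniformly in $k$, with an explicit $N$. We prove the same for the total cohomology in every genus $g\ne1$ and determine the limit shapes of the Young diagrams. This solves a problem posed by Kaufmann, Manin and Zagier.

## 0. Introduction

The group $\mathbb S_n$ acts on the moduli space $\overline M_{g,n}$ by renumbering the marked points. Write $d_\lambda$ for the dimension of the irreducible representation with Young diagram $\lambda$. A nonzero $\mathbb S_n$-module $W$ with multiplicities $m_\lambda$ defines a probability measure on diagrams, and we compare two modules by the total variation distance:
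$$\mu_W(\lambda)=\frac{m_\lambda d_\lambda}{\dim W},\qquad \operatorname{dist}(W,W')=\frac12\sum_\lambda|\mu_W(\lambda)-\mu_{W'}(\lambda)|.\tag{0.1}$$
The regular representation gives the Plancherel measure $d_\lambda^2/n!$, whose limit shape was found in [LS], [VK]. The module $(\mathbb C^N)^{\otimes n}$ gives the Schur–Weyl measure
$$\frac{d_\lambda^2}{n!}\prod_{(i,j)\in\lambda}\Bigl(1+\frac{j-i}N\Bigr).\tag{0.2}$$

Kaufmann, Manin and Zagier [KMZ] compared the growth of the Weil–Petersson volumes of $\overline M_{0,n}$ with that of the Euler characteristic, which is $(n/(e^2-2e))^n$ up to a power of $n$. After their formula (0.10) they asked for the asymptotic structure of $H^*(\overline M_{0,n})$ relative to the Plancherel measure. Our aim is to answer this question.

Exact formulas and recursions for the character are given in [G], [BM], [CKL1]. Asymptotics of multiplicities in a fixed degree are studied in [CKL2], and those of Betti and Hodge numbers in [CK]. To our knowledge, the measure (0.1) has not been determined before.

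We first describe the answer for the whole space $H=H^*(\overline M_{0,n})$. Put $c=e^2-2e=1.95249\ldots$ Then
$$\operatorname{dist}\bigl(H,(\mathbb C^N)^{\otimes n}\bigr)\to0,\qquad N=\lfloor n/c\rfloor.\tag{0.3}$$
Consequently, outside a set of diagrams of Plancherel measure $o(1)$,
$$m_\lambda=(1+o(1))\,\frac{\dim H}{n!}\,d_\lambda\,\exp\Bigl(\frac cn\sum_{(i,j)\in\lambda}(j-i)-\frac{c^2}4\Bigr).\tag{0.4}$$
The diagrams of $H$ have the Logan–Shepp–Vershik–Kerov shape, and their first row has Tracy–Widom fluctuations. Nevertheless, $H$ is not asymptotically a multiple of the regular representation:
$$\operatorname{dist}\bigl(H,\mathbb C[\mathbb S_n]\bigr)\to\operatorname{erf}(c/4)\approx0.51.\tag{0.5}$$

Our main result, Theorem 2.2, is the analogue of (0.3) for each $H^{2k}(\overline M_{0,n})$, uniformly in $k$. For small $k$ one has $N=k+1$, which explains the factor $(k+1)^n$ in the Betti numbers computed in the Appendix of [KMZ]. As $k$ increases, the diagrams pass from spectra of Gaussian matrices, through Biane's shapes at $k\asymp\sqrt n$, to the Plancherel shape. Theorem 3.1 extends (0.3) to higher genus with the same constant.

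The scope is limited to this question of [KMZ]; we prove nothing new about the volumes. Individual degrees in positive genus are not treated, and in genus one we keep one marked point fixed.

In §1 we show that a representation induced from many small blocks is, under mild conditions, determined asymptotically by its character at a transposition. In §2 we apply this in genus zero, by way of random forests. Higher genus is the subject of §3. The Appendix deduces (0.4), (0.5) and the limit shapes.

## § 1. Representations induced from small blocks

**1.1. Notation.** We use the symmetric functions $s_\lambda$, $h_a$, $p_a$ and the Frobenius characteristic $\operatorname{ch}$. For a permutation $\sigma$, let $p_\sigma$ be the product of power sums given by its cycle type. The letter $C$ denotes positive absolute constants. For $f=\sum f_\lambda s_\lambda$ homogeneous of degree $n$, put
$$\|f\|=\sum_\lambda|f_\lambda|\,\frac{d_\lambda}{n!}.$$
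We have $\|s_\mu s_\nu\|=\|s_\mu\|\|s_\nu\|$, and hence $\|ff'\|\le\|f\|\|f'\|$. For a class function $\varphi$, orthogonality of characters and the Cauchy–Schwarz inequality give
$$\Bigl\|\sum_\sigma\varphi(\sigma)p_\sigma\Bigr\|\le\Bigl(\sum_\sigma|\varphi(\sigma)|^2\Bigr)^{1/2}.\tag{1.1}$$
In particular $\|p_\sigma\|\le|K|^{-1/2}$, where $K$ is the conjugacy class of $\sigma$.

A *state* is a homogeneous symmetric function of norm one with nonnegative Schur coefficients. Products of states are states. A state $f$ of degree $b$ has the form $\sum\varphi(\sigma)p_\sigma$ with $\varphi(1)=1$ and $|\varphi|\le1$. Let $t(f)$ be the coefficient of $p_2p_1^{b-2}$ in $f$. Then
$$|t(f)|\le\tbinom b2,\qquad t(ff')=t(f)+t(f').$$

A module $W$ gives the state $[W]=n!\operatorname{ch}W/\dim W$, and $\|[W]-[W']\|=2\operatorname{dist}(W,W')$. Direct sums give convex combinations, weighted by dimension. For a module $U$ over a subgroup $G\subset\mathbb S_n$,
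$$[\operatorname{Ind}_G^{\mathbb S_n}U]=\sum_{\sigma\in G}\frac{\operatorname{tr}(\sigma|U)}{\dim U}\,p_\sigma.\tag{1.2}$$
We write $\eta_a=a!\,h_a$ for the state of the trivial representation of $\mathbb S_a$.

**1.2. A comparison theorem.** Let $a\ge1$ be an integer and $c$ a real number. A state $f$ of degree $n$ is *$(a,c)$-regular* if:

i) it is a product of states of degree at most $n^{1/100}$;

ii) each of $\eta_a$ and $\eta_{a+1}$ occurs at least $n^{99/100}$ times among these factors;

iii) $|t(f)-cn/2|\le n^{3/4}$.

**1.2.1. Theorem.** *Any two $(a,c)$-regular states $f,f'$ of degree $n$ satisfy $\|f-f'\|\le Cn^{-3/100}$.*

The proof follows Lindeberg's replacement method. We first create many factors $p_1$. In their presence, the remaining factors can be exchanged a few at a time.

**1.3. Lemma.** *For $a,M\ge1$ and $s\ge0$ we have*
$$\|\eta_a^M\eta_{a+1}^s-\eta_a^{M+s}p_1^s\|\le2\sqrt{as/M}.$$

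**Proof.** Take $K$ disjoint blocks of size $a$ and $j$ further points, and work in the group algebra of the permutations of all these points. Let $Y=\mathbb S_a^K$, and put
$$\Sigma=\sum_{y\in Y}y,\qquad J=\frac1{Kj}\sum_{z,x}(z\,x),$$
where $z$ runs over the points of the blocks and $x$ over the further points. The identity and the transpositions $(z,a+1)$ represent the cosets of $\mathbb S_a$ in $\mathbb S_{a+1}$. Therefore the linear map $\sigma\mapsto p_\sigma$ sends $\Sigma J$ to
$$\Delta=\eta_a^{K-1}p_1^{j-1}(\eta_{a+1}-\eta_ap_1).$$

In a unitary representation, $\Sigma$ is positive semidefinite and $J$ is self-adjoint. Hence $|\chi_\lambda(\Sigma J)|^2\le\chi_\lambda(\Sigma)\chi_\lambda(\Sigma J^2)$. Let $\tau$ denote the coefficient of the identity. Summing over $\lambda$ by Cauchy–Schwarz, we get
$$\|\Delta\|^2\le\tau(\Sigma)\,\tau(\Sigma J^2).$$
Here $\tau(\Sigma)=1$. A product $(z\,x)(z'\,x')$ fixes all the further points only if its two factors coincide, so $\tau(\Sigma J^2)=a/(Kj)$.

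Now replace the $s$ factors $\eta_{a+1}$ by $\eta_ap_1$ one at a time. The $j$-th step has $K=M+j$ and costs at most $\sqrt{a/(Mj)}$. Q.E.D.

**1.4. Lemma.** *Let $f,f'$ be states of the same degree $b\le\sqrt s/4$. Then*
$$\|(f-f')p_1^s\|\le\frac{2|t(f)-t(f')|}s+\frac{32\,b^3}{s^{3/2}}.$$

**Proof.** Expand $f-f'$ in power sums. The terms $p_1^b$ cancel, and by (1.1) the transpositions give at most the first summand.

Let $\nu$ be a partition of $r\ge3$ with no part equal to $1$, and let $z_\nu$ be the order of its centralizer in $\mathbb S_r$. The corresponding class has at most $b^r/z_\nu$ elements in $\mathbb S_b$ and at least $s^r/z_\nu$ in $\mathbb S_{b+s}$. So it contributes at most $2b^rs^{-r/2}$. There are at most $2^r$ such $\nu$, and $2\sum_{r\ge3}(2b/\sqrt s)^r\le32b^3s^{-3/2}$. Q.E.D.

**1.5. Lemma.** *Let $s\le n$ and $1\le L\le s^{1/6}$. Let $f,f'$ have the same degree $n_0\le n$ and be products of states of degree at most $L$. Then*
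$$\|(f-f')p_1^s\|\le C\Bigl(\frac{|t(f)-t(f')|}s+\frac{nL^2}{s^{7/6}}\Bigr).$$

**Proof.** We may assume that $s$ is large and $n_0>0$. Write $f=\prod f_j$ and $\theta=t(f)/n_0$, so that $|\theta|\le L/2$. The numbers $t(f_j)-\theta\deg f_j$ have sum zero and absolute value at most $L^2$. Order them so that all partial sums lie in $[-L^2,L^2]$, by choosing at each step a term of sign opposite to the current sum.

Put $B=\lceil s^{1/6}\rceil$ and $K=\lceil n_0/B\rceil$. Cut the ordered product into $F_1\cdots F_K$, making the $i$-th cut when the degree first reaches $in_0/K$. Then
$$0\le\deg(F_1\cdots F_i)-\frac{in_0}K\le L,\qquad\deg F_i\le2B,\qquad t(F_i)=\frac{t(f)}K+O(L^2).$$
Do the same for $f'$, and put
$$G_i=F'_1\cdots F'_i\,F_{i+1}\cdots F_K\,p_1^{s_i},$$
with $s_i$ chosen to make the degree $n_0+s$. Then $|s_i-s|\le L$, $G_0=fp_1^s$ and $G_K=f'p_1^s$.

The difference $G_{i-1}-G_i$ is a state multiplied by
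$$\bigl(F_i\,p_1^{s_{i-1}-s+L}-F'_i\,p_1^{s_i-s+L}\bigr)\,p_1^{s-L}.$$
The two states in parentheses have the same degree, which is at most $4B$. By Lemma 1.4,
$$\|G_{i-1}-G_i\|\le C\Bigl(\frac{|t(f)-t(f')|}{Ks}+\frac{L^2}s\Bigr).$$
Sum over $i$ and use $K\le2ns^{-1/6}$. Q.E.D.

**1.6. Proof of Theorem 1.2.1.** Take $s=\lceil n^{9/10}\rceil$ and $L=n^{1/100}$, and note that $a\le L$. In both $f$ and $f'$ replace $s$ factors $\eta_{a+1}$ by $\eta_ap_1$. By Lemma 1.3 this changes each state by $O(n^{-4/100})$. It leaves $t(f)-t(f')$ unchanged. By Lemma 1.5 the new states differ by $O(n^{-15/100}+n^{-3/100})$. Q.E.D.

## § 2. Random forests and the cohomology in genus zero

**2.1. Notation.** For $0<q\le1$ put
$$\phi(z)=\sum_{j\ge3}(q+\dots+q^{j-2})\frac{z^j}{j!}=z-\frac{q^{-1}(e^{qz}-1)-q(e^z-1)}{1-q}.$$
All formulas at $q=1$ are understood by continuity. The positive root of $\phi'(z)=1$ is $u=\log(1/q)/(1-q)$. Define
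$$\rho=u-\phi(u)=e^u-1-\frac1q,\qquad c(q)=\rho\,\phi''(u)=qe^u\rho,\qquad\alpha(q)=-\frac q\rho\frac{d\rho}{dq}=\frac{q\,\partial_q\phi(u)}\rho.\tag{2.1}$$

Put $\delta=\phi(u)$. The standard bounds for the logarithmic mean give $u\ge1$ and $qu^2\le1$. We also have $qe^u=e^{qu}$, $\delta=1-(e^{qu}-1-qu)/q$ and $\delta\le u\phi'(u)/3$. It follows that
$$1\le qe^u\le e,\qquad\tfrac14\le\delta\le1,\qquad\rho\ge\tfrac23u,\qquad0\le c(q)-\rho\le2.\tag{2.2}$$
Termwise comparison gives
$$\delta\le\alpha\rho\le qe^u/(1-q)^2.\tag{2.3}$$

The number $-\log\rho$ is the minimum over $z$ of $-\log z-\log(1-\phi(z)/z)$, and this function is strictly convex in $(\log z,\log q)$. Hence $\alpha$ is strictly increasing. Since $\alpha(1)=1/2$, (2.3) shows that $\alpha$ maps $(0,1]$ onto $(0,1/2]$, and that $u\le C/\alpha$.

For $0\le k\le n-3$ put $k'=\min(k,n-3-k)$ and
$$N(n,k)=\begin{cases}k'+1&\text{if }k'\le n/\log^2n,\\ \lfloor n/c(q)\rfloor,\ \text{ where }\alpha(q)=k'/n,&\text{otherwise.}\end{cases}$$

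**2.2. Theorem.** *As $n\to\infty$,*
$$\max_{0\le k\le n-3}\operatorname{dist}\Bigl(H^{2k}(\overline M_{0,n}),\,(\mathbb C^{N(n,k)})^{\otimes n}\Bigr)\to0.$$
*Moreover, (0.3) holds.*

**2.2.1. Special cases.** In the middle degree $q\to1$, and $c(1)=e^2-2e$. As $q\to0$, (2.3) gives $\alpha c\to1$. Thus $N(n,k)\sim k$ whenever $k\to\infty$ and $k=o(n)$.

By Poincaré duality we may assume from now on that $k=k'$.

**2.3. Forests.** A *tree* on a finite set is either a single leaf, or a root with an unordered collection of $j\ge3$ trees partitioning the set, together with a weight $w\in\{1,\dots,j-2\}$. A *forest* $F$ is a set partition with a tree on each part. We denote by $|F|$, $r(F)$ and $w(F)$ its number of leaves, its number of trees and the sum of its weights.

Consider Hassett's space [H] of genus $g$ curves with $m$ points of weight $1$ and $n$ points of weight $\varepsilon$. The space $\overline M_{g,m+n}$ is obtained from it by blowing up the loci where the light points of a set $I$ coincide, for $3\le|I|\le1/\varepsilon$, in order of decreasing $|I|$ (see [H], §4, and [KM]). The iterated blow-up formula [L] gives
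$$H^i(\overline M_{g,m+n})=\bigoplus_FH^{i-2w(F)}(X_F).\tag{2.4}$$
Here $F$ runs over the forests on $\{1,\dots,n\}$ whose trees have at most $1/\varepsilon$ leaves. The space $X_F$ is the locus where the points of each tree coincide, and is itself a Hassett space.

The summands are embedded by pull-back, multiplication by boundary classes and push-forward, so (2.4) is $\mathbb S_n$-equivariant. The stabilizer of $F$ acts on $X_F$ through its permutation of the trees. In genus zero, this approach to the character is that of [BM] and [CKL1]. We need two cases.

**2.3.1. One heavy point.** Take one point of weight $1$ and $n-1$ points of weight $1/(n-2)$. Then $X_F=\mathbb P^{r(F)-2}$. Thus $\dim H^{2k}(\overline M_{0,n})$ counts the forests with $n-1$ leaves such that $0\le k-w(F)\le r(F)-2$. Removing the root of a tree produces such a forest. So this dimension is at least the number of trees of weight $k$ with $n-1$ leaves.

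**2.3.2. Equal weights.** Take $n$ points of weight $2/(n-1)$. Then (2.4) is equivariant for the full group $\mathbb S_n$, and we claim that
$$\dim H^*(X_F)\le5^{r},\qquad r=r(F).\tag{2.5}$$
Indeed, $X_F$ is smooth and projective over $\mathbb Z$, and its cohomology embeds in that of $\overline M_{0,r}$. Hence
$$\#X_F(\mathbb F_2)=\sum_i2^i\dim H^{2i}(X_F)\ge\dim H^*(X_F).$$
Every tail of a stable curve carries at least $n/2$ of the original points, so the curve has one or two components. Over $\mathbb F_2$ it then has three or four smooth rational points. This gives $\#X_F(\mathbb F_2)\le3^r+4^r\le5^r$.

**2.4. Proof of Theorem 2.2 for $k\le n/\log^2n$.** Put $N=k+1$; we may assume $N\ge2$. Let $\mathcal T$ be the set of the $N^{N-2}$ ordinary graph-theoretic trees with vertices $1,\dots,N$, and let
$$W'=\bigl(\mathbb C[\mathcal T]\otimes(\mathbb C^N)^{\otimes n}\bigr)^{\mathbb S_N}.$$
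A basis of $W'$ is given by the trees with $N$ unnumbered vertices and $n$ numbered tails. The stable ones correspond to the boundary strata of codimension $k$. These strata span $W=H^{2k}(\overline M_{0,n})$ by [Ke], so $W$ is a quotient of $W'$.

Regard $\pi\in\mathbb S_N$ as a unitary matrix. By Schur–Weyl duality, the multiplicity of $\lambda$ in $W'$ is $\frac1{N!}\sum_\pi|\mathcal T^\pi|\,s_\lambda(\pi)$. We will show that, uniformly in $N$,
$$\sum_{\pi\ne1}\epsilon(\pi)\to0,\qquad\epsilon(\pi):=N^{-n}\sum_\lambda d_\lambda|s_\lambda(\pi)|.\tag{2.6}$$

By Cauchy–Schwarz and Schur's lemma,
$$\epsilon(\pi)^2\le N^{-n}\sum_\lambda d_\lambda\frac{|s_\lambda(\pi)|^2}{s_\lambda(1)}=\int_{SU(N)}\Bigl(\frac{\operatorname{tr}(\pi v\pi^{-1}v^{-1})}N\Bigr)^ndv.$$
For $\pi\ne1$ the commutator is almost never scalar. So for fixed $N$, (2.6) follows by dominated convergence.

For large $N$, suppose that $\pi$ moves $r$ points. The trace in the integral has mean $(N-r)^2/N\le N-r$. Since $\|\pi-1\|_{HS}^2=2r$, it is $2\sqrt{2r}$-Lipschitz in $v$ for the Hilbert–Schmidt metric. By the Gromov–Milman inequality ([AGZ], §4.4), a real $\Lambda$-Lipschitz function on $SU(N)$ deviates from its mean by $x$ or more with probability at most $2\exp(-Nx^2/C\Lambda^2)$. Applying this to the real and imaginary parts with $x=r/4$ gives
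$$\epsilon(\pi)^2\le4e^{-Nr/C}+e^{-nr/2N}.$$
At most $N^r$ permutations move $r$ points. The sum in (2.6) is therefore at most
$$\sum_{r\ge2}\Bigl(2\,(Ne^{-N/2C})^r+(Ne^{-n/4N})^r\Bigr).$$
This tends to zero as $N,n\to\infty$ in our range, which proves (2.6).

It follows that $\operatorname{dist}(W',(\mathbb C^N)^{\otimes n})\to0$ and $\dim W'\sim N^{n+N-2}/N!$.

It remains to see that $\dim W\sim\dim W'$. Take an element of $\mathcal T$, rooted at $N$, and a map $\{1,\dots,n-1\}\to\{1,\dots,N\}$ whose fibres all have at least three elements. A proportion $1-o(1)$ of all maps have this property. Attach leaves according to the map, delete the root, and give weight $1$ to each remaining vertex. We obtain a forest counted in 2.3.1, and each such forest arises $(N-1)!$ times. Hence $\dim W\ge(1-o(1))N^{n+N-2}/N!$. Q.E.D.

**2.5. A branching process.** Let each vertex, independently, be a leaf with probability $\rho/u$, or have $j$ ordered children and weight $w\in\{1,\dots,j-2\}$ with probability $q^wu^{j-1}/j!$. The mean number of children is $\phi'(u)=1$. Denote by $\mathbf P_r$ the law of the forest grown from $r$ roots.

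A plane forest with $n$ leaves and weight $w$ has probability $\rho^nq^wu^{-r}/\prod_vj_v!$. It has $n!$ labellings, while a sequence of labelled trees has $\prod_v j_v!$ plane embeddings. Consequently, the number of sequences of $r$ trees on $\{1,\dots,n\}$ that have total weight $w$ and an isomorphism-invariant property $\mathcal P$ is
$$n!\,\rho^{-n}q^{-w}u^r\;\mathbf P_r\bigl(|F|=n,\ w(F)=w,\ \mathcal P\bigr).\tag{2.7}$$

List the vertices in depth-first order and cut the list after each leaf. To each piece attach the vector $X=\bigl(\sum(j_v-1),\sum w_v\bigr)$, summed over its internal vertices. These vectors are independent and identically distributed, with
$$\mathbf EX=\Bigl(\frac{u\phi'(u)-\delta}\rho,\ \alpha\Bigr)=(1,\alpha),\qquad\mathbf E|X|^2\le Cu^2.$$
The cycle lemma ([P], §6.1) gives
$$\mathbf P_r\bigl(|F|=n,\ w(F)=w\bigr)=\frac rn\,\mathbf P\bigl(X_1+\dots+X_n=(n-r,w)\bigr).\tag{2.8}$$

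From now on assume $u\le\log^3n$, and put
$$c=c(q),\qquad a=\lfloor\rho\rfloor+2,\qquad b=\lfloor n^{1/1000}\rfloor.$$
Call a quantity *negligible* if for large $n$ it is at most $\exp(-n^\kappa)$, with an absolute $\kappa>0$. Let $\ell_v$ be the number of children of $v$ that are leaves. A vertex is *large* if its subtree has more than $b$ leaves. A forest with $n$ leaves is *good* if:

(G1) every vertex has at most $b$ children;

(G2) no two large vertices have isomorphic subtrees;

(G3) for $a'=a$ and for $a'=a+1$, at least $n^{99/100}$ large vertices have $\ell_v=a'$;

(G4) $\bigl|\sum_v\bigl(\binom{\ell_v}2-\frac c2\ell_v\bigr)\bigr|\le n^{2/3}$.

We will use the following consequence of Stirling's formula:
$$e^{-x}x^j/j!\ge C^{-1}x^{-1/2}\qquad\text{for }x\ge\tfrac12,\ |j-x|\le5.\tag{2.9}$$

**2.6. Lemma.** *Uniformly for $r\le n^{2/3}$, the probability $\mathbf P_r(|F|=n,\ F\text{ is not good})$ is negligible.*

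**Proof.** A forest with $n$ leaves has fewer than $n$ internal vertices. Visit them in depth-first order, recording the numbers $\ell_i$ of leaf children and $d_i$ of internal children. These pairs form an initial segment of an i.i.d. sequence with generating function $\phi(\rho x+\delta y)/\delta$. In particular,
$$\mathbf Ed=1,\qquad\mathbf Ed(d-1)\le e,\qquad\mathbf E\ell(\ell-1)=c\,\mathbf E\ell,\qquad\mathbf P(\ell+d=j)\le4ju^j/j!.$$

The last bound proves the assertion for (G1). For (G4), the summands have mean zero, and truncating them at $\ell_i\le b$ changes the mean negligibly. Hoeffding's inequality then applies to each of the first $n$ partial sums.

For (G2), observe that $qu^\ell/\ell!\le1$ for all $\ell$. For $\ell\le1$ this follows from $qu\le1$, and for $\ell\ge2$ from $\phi'(u)=1$. A tree $T$ other than a leaf has at least $\prod\ell_v!$ automorphisms. So by (2.7) its isomorphism class has probability
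$$\frac{\rho^{|T|}q^{w(T)}}{u\,|\operatorname{Aut}T|}\le\prod_v\frac{q\rho^{\ell_v}}{\ell_v!}\le(\rho/u)^{|T|}\le e^{-|T|/4u}.$$
Isomorphic subtrees at distinct vertices are disjoint. When the exploration reaches the later vertex, the earlier subtree is known and the later one is a fresh copy of the process. Thus (G2) fails with probability at most $4n^2e^{-b/4u}$.

For (G3), let $A_i$ be the event that $(\ell_i,d_i)=(a',1)$ and the subtree of the internal child has at least $b$ internal vertices. It implies that vertex $i$ is large, and it depends only on the pairs numbered $i,\dots,i+b$. By (2.2) and (2.9),
$$\mathbf P(\ell=a',d=1)\ge q\rho^{a'}/a'!\ge C^{-1}u^{-1/2}.$$
The internal vertices form a critical branching process of variance at most $e$. By the second moment inequality it survives for $b$ generations with probability at least $1/(1+eb)$. Hence $\mathbf P(A_i)\ge b^{-2}$ for large $n$.

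Under (G1) there are at least $n/2b$ internal vertices. The events $A_i$ with $i\le n/2b$ and $i$ divisible by $b+1$ are independent. The expected number of them that occur is at least $n/5b^4$, which is much larger than $n^{99/100}$. Chernoff's inequality finishes the proof. Q.E.D.

**2.7. Lemma.** *If $|k-\alpha n|\le1$ and $n$ is large, then*
$$\mathbf P_1\bigl(|F|=n-1,\ w(F)=k\bigr)\ge\exp(-Cu^6-C\log n).$$

**Proof.** By (2.8) we must bound from below the probability that $S=X_1+\dots+X_{n-1}$ equals $(n-2,k)$.

Let $\Delta=\{(0,0),(a,1),(a+1,1)\}$. The first of these values of $X$ has probability $\rho/u\ge2/3$. By (2.9) the other two have probability at least $C^{-1}u^{-3/2}$.

Condition on the set $I=\{i:X_i\in\Delta\}$ and on the $X_i$ with $i\notin I$. By Chebyshev's inequality, with probability at least $1/2$ we have $|I|\ge n/2$ and the conditional mean of $S$ lies within $Cu\sqrt n$ of $(n-2,k)$. Assume this is so.

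The numbers of occurrences of the three values are multinomial, with means $\bar n_i\ge n/Cu^{3/2}$. The triangle $\Delta$ is unimodular, so exactly one integer triple $(n_i)$ with sum $|I|$ gives $S=(n-2,k)$. It satisfies $|n_i-\bar n_i|\le Cu^2\sqrt n$, and in particular it is nonnegative. By Stirling's formula and the inequality $\log x\le x-1$, its probability is at least
$$n^{-C}\exp\Bigl(-\sum_i n_i\log\frac{n_i}{\bar n_i}\Bigr)\ge n^{-C}\exp\Bigl(-\sum_i\frac{(n_i-\bar n_i)^2}{\bar n_i}\Bigr)\ge n^{-C}e^{-Cu^6}.\qquad\text{Q.E.D.}$$

**2.8. Lemma.** *Let $F$ be a good forest with $r\le n^{2/3}$ trees, divided into families of at most $b$ trees. Let $G\subset\mathbb S_n$ be the group preserving $F$ and each family. Let $U=\bigotimes U_i\neq0$, where $G$ acts on $U_i$ through its permutations of the trees of the $i$-th family. Then, for $N=\lfloor n/c\rfloor$,*
$$\operatorname{dist}\bigl(\operatorname{Ind}_G^{\mathbb S_n}U,\,(\mathbb C^N)^{\otimes n}\bigr)\le Cn^{-3/100}.$$

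**Proof.** By (G2), $G$ fixes every large vertex. It is therefore the direct product of the following groups, which act on disjoint sets of leaves:

- for each large $v$, the group $\mathbb S_{\ell_v}$;
- for each large $v$, the automorphism group of the forest formed by its other children that are not large;
- for each family, the automorphism group of the forest formed by its trees that are not large.

Each of these sets has at most $b^2$ elements, and only the groups of the third kind act on $U$. By (1.2) and (G3), the state $f=[\operatorname{Ind}U]$ satisfies conditions i) and ii) of 1.2.

A transposition in $G$ exchanges either two leaves with a common parent or two one-leaf trees of the same family. Those of the first kind act trivially on $U$, and there are at most $rb$ of the second kind. Since $\sum\ell_v=n-O(r)$, (G4) gives
$$t(f)=cn/2+O(n^{2/3}+rb+rc).$$
So $f$ is $(a,c)$-regular for large $n$.

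On the other hand, decomposing words by their content gives
$$[(\mathbb C^N)^{\otimes n}]=\mathbf E\prod_{i=1}^N\eta_{\ell_i}.$$
Here the $\ell_i$ are independent Poisson variables of mean $n/N=c+O(c^2/n)$, conditioned on $\sum\ell_i=n$. This event has probability at least $1/C\sqrt n$. Before conditioning, the following hold outside an event of negligible probability:

- all $\ell_i\le b$;
- each of $a$ and $a+1$ occurs at least $n^{99/100}$ times, by (2.2), (2.9) and Chernoff's inequality;
- $\bigl|\sum\bigl(\binom{\ell_i}2-\frac n{2N}\ell_i\bigr)\bigr|\le n^{2/3}$, by truncation and Hoeffding's inequality.

Thus, up to a negligible error, the state of the tensor power is a convex combination of $(a,c)$-regular states. Apply Theorem 1.2.1. Q.E.D.

**2.9. End of the proof of Theorem 2.2.** Let $k>n/\log^2n$ and $\alpha(q)=k/n$, so that $u\le C\log^2n$. By 2.3.1, (2.7) and Lemma 2.7,
$$\dim H^{2k}(\overline M_{0,n})\ge n!\,\rho^{-n}q^{-k}\exp(-C\log^{12}n).\tag{2.10}$$

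Now use the decomposition of 2.3.2, in which only forests with $w(F)\le k$ contribute. By (2.5) and (2.7), the forests that have more than $b$ trees or are not good contribute a dimension at most
$$n!\,\rho^{-n}q^{-k}\Bigl(\sum_{r>b}\frac{(5u)^r}{r!}+e^{5u}\max_{r\le b}\mathbf P_r\bigl(|F|=n,\ F\text{ is not good}\bigr)\Bigr).$$
By Lemma 2.6 this is a negligible fraction of (2.10).

Each remaining orbit of forests contributes a module to which Lemma 2.8 applies, with a single family and $U=H^{2k-2w(F)}(X_F)$. The assertion follows by convexity of the norm.

For the total cohomology, repeat the argument with $q=1$ and all degrees together. For the lower bound, use Lemma 2.7 with $k=\lfloor n/2\rfloor$. Q.E.D.

## § 3. The total cohomology in arbitrary genus

In this section we fix $g,m$ with $2g-2+m>0$, and constants may depend on them.

**3.1. Theorem.** *Let $\mathbb S_n$ act on $\overline M_{g,m+n}$ by permuting the last $n$ points, and put $N=\lfloor n/(e^2-2e)\rfloor$. Then*
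$$\operatorname{dist}\bigl(H^*(\overline M_{g,m+n}),\,(\mathbb C^N)^{\otimes n}\bigr)=O(n^{-3/100}).$$
*In particular, (0.3) holds for $H^*(\overline M_{g,n})$ for every $g\ge2$.*

We apply (2.4) with $\varepsilon=1/n$. Then $X_F$ is the Hassett space $Y_r$ with $m$ heavy points and $r=r(F)$ light points, all of which may coincide. Put $D=3g-3+2m\ge2$ and $\mathcal H=\sum_{j\ge0}h_j$. Let $M_r$ be the term of degree $r$ in
$$\mathcal H^{\,g-1+m}\Bigl(1-\sum_{j\ge2}(j-1)h_j\Bigr)^{-D}.\tag{3.1}$$
It is a nonnegative combination of products of the $h_j$. Substituting $z^j/j!$ for $h_j$, we find
$$\|M_r\|=[z^r]\;e^{-(2g-2+m)z}(1-z)^{-D}\asymp r^{D-1}.\tag{3.2}$$

**3.2. Lemma.** *There is a constant $A>0$ such that $\|\operatorname{ch}H^*(Y_r)-AM_r\|=O(r^{D-2})$.*

**Proof.** We show that most of the cohomology lies over the maximally degenerate curves of $\overline M_{g,m}$. A reduction to the preimage of the smallest strata is also used in [CK].

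Let $\Gamma$ be a stable $m$-pointed curve with $\nu$ special points, that is, nodes and marked points. Let $\Gamma^\circ$ be their complement. The fibre $Z(\Gamma)$ of $Y_r\to\overline M_{g,m}$ is the disjoint union of the locally closed sets
$$(\Gamma^\circ)^{I_0}\times L_{I_1}\times\dots\times L_{I_\nu},\qquad\{1,\dots,r\}=I_0\amalg\dots\amalg I_\nu.\tag{3.3}$$
Here $L_I$ is the Losev–Manin space [LM] of chains of lines, and is a point for $I=\emptyset$. It is the toric variety of the permutohedron. Its cohomology is even and has dimension $|I|!$. The formula of Procesi and Stanley [S] reads
$$\sum_{j\ge0}\operatorname{ch}H^*(L_j)=\mathcal H\cdot\Bigl(1-\sum_{j\ge2}(j-1)h_j\Bigr)^{-1}.\tag{3.4}$$

Put $\beta=\dim H_c^*(\Gamma^\circ)$. The compactly supported cohomology of the pieces (3.3) has total dimension
$$r!\,[z^r]\;e^{\beta z}(1-z)^{-\nu}=O(r!\,r^{\nu-1}).$$
We have $\nu\le D$, with equality exactly for the finitely many maximally degenerate curves. Let $Z\subset Y_r$ be the preimage of these curves.

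Over a fixed finite cover of any other stratum, the pieces (3.3) form fibre bundles. On a fixed variety, the dimension of the cohomology of a local system is bounded by a constant times its rank. Therefore
$$\dim H_c^*(Y_r\setminus Z)=O(r!\,r^{D-2}).$$

For maximally degenerate $\Gamma$, the set $\Gamma^\circ$ is a union of thrice punctured lines, so $H^*(Z)$ has only even weights. The cohomology of $Y_r$ is pure. Its odd part therefore restricts to zero on $Z$ and comes from $H_c^*(Y_r\setminus Z)$. Hence, up to an error of norm $O(r^{D-2})$, $\operatorname{ch}H^*(Y_r)$ equals the equivariant Euler characteristic of $Z$. The latter is
$$\sum_\Gamma\frac1{|\operatorname{Aut}\Gamma|}\sum_{\gamma\in\operatorname{Aut}\Gamma}e_\gamma,\qquad e_\gamma=\frac1{r!}\sum_{\sigma,i}(-1)^i\operatorname{tr}\bigl(\sigma\gamma\,|\,H^i(Z(\Gamma))\bigr)\,p_\sigma.$$

The powers of $\Gamma^\circ$ contribute $\mathcal H^{\chi(\Gamma^\circ)}=\mathcal H^{-(2g-2+m)}$. So (3.3) and (3.4) give $e_1=M_r$. We take $A=\sum_\Gamma1/|\operatorname{Aut}\Gamma|$, and it remains to show that $\|e_\gamma\|=O(r^{D-2})$ for $\gamma\ne1$.

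Group the pieces (3.3) by their sizes $r_i=|I_i|$. Each size vector contributes at most $\beta^{r_0}/r_0!$ to the norm. If $\gamma$ moves a special point, only the vectors that are constant on its orbits contribute. For each $r_0$ there are $O(r^{D-2})$ of these, and we are done.

If $\gamma\ne1$ fixes all special points, it exchanges the branches at some node. On the corresponding factor $L_j$ it acts by the involution $\iota$ reversing the chain. Put $\varphi(\sigma)=\operatorname{tr}(\sigma\iota\,|\,H^*(L_j))$. By submultiplicativity of the norm, it suffices to prove
$$\sum_j\Bigl\|\frac1{j!}\sum_{\sigma\in\mathbb S_j}\varphi(\sigma)p_\sigma\Bigr\|<\infty.\tag{3.5}$$

The torus orbits of $L_j$ correspond to ordered set partitions. Thus $|\varphi(\sigma)|\le2^jR(\sigma)$, where $R(\sigma)$ is the number of ordered partitions reversed by $\sigma$. Counting pairs by the sizes of the blocks gives $\sum_\sigma R(\sigma)\le2^jj!$. A reversed partition is determined by its number of blocks and by the block of one element in each nontrivial cycle, so $R(\sigma)\le j^{1+j/2}$. By (1.1), the $j$-th term of (3.5) is at most $(8^jj^{1+j/2}/j!)^{1/2}$ for $j\ge1$. This is summable. Q.E.D.

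**3.3. Proof of Theorem 3.1.** Take $q=1$, so that $u=1$, and put $P_r=\mathbf P_r(|F|=n)$. Let $\mathcal F_r$ be the set of sequences of $r$ trees on $\{1,\dots,n\}$. By (2.4),
$$H^*(\overline M_{g,m+n})=\bigoplus_r\mathbb C[\mathcal F_r]\otimes_{\mathbb S_r}H^*(Y_r).$$
Let $\Phi_r$ be the map on characteristics induced by $\mathbb C[\mathcal F_r]\otimes_{\mathbb S_r}(-)$. The group $\mathbb S_r$ acts freely on $\mathcal F_r$, so (2.7) gives
$$\|\Phi_rf\|\le\rho^{-n}P_r\|f\|,$$
with equality when $f$ has nonnegative Schur coefficients.

Let $S_n$ be the first coordinate of $X_1+\dots+X_n$. Its summands have mean one and finite moments of all orders. By (2.8) and the central limit theorem with convergence of moments,
$$\sum_{r\ge1}r^jP_r=\frac1n\,\mathbf E\,(n-S_n)_+^{j+1}\asymp n^{(j-1)/2}\qquad(j\ge0).$$
By (3.2) and Lemma 3.2, we may therefore replace $\operatorname{ch}H^*(\overline M_{g,m+n})$ by $A\sum_r\Phi_rM_r$, with relative error $O(n^{-1/2})$.

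The latter is a nonnegative combination of permutation characters on forests whose trees are divided into families, one family for each factor $h_j$. Its norm is of order $\rho^{-n}n^{(D-2)/2}$. The following parts of it are negligible in comparison:

- those with $r>n^{2/3}$, by Chernoff's inequality for $S_n$;
- those with a family of more than $b$ trees, since marking a factor $h_j$ in (3.1) bounds their contribution to $\|M_r\|$ by $O(r^D)\sum_{j>b}j/j!$;
- those whose forest is not good, by Lemma 2.6.

Lemma 2.8 applies to every remaining summand, with $U$ trivial. Q.E.D.

**3.4. Remark.** In genus one take $m=1$. Restriction from $\mathbb S_{n+1}$ to $\mathbb S_n$ removes one box from each diagram. So the limit shape and the law of the first row obtained below also hold for the full symmetric group acting on $H^*(\overline M_{1,n})$.

## Appendix

Here we translate the theorems into statements about Young diagrams. Suppose that $\operatorname{dist}(W,(\mathbb C^N)^{\otimes n})\to0$ and $n/N\to c\in(0,\infty)$. This covers the total cohomology, with $c=e^2-2e$. It also covers $H^{2k}(\overline M_{0,n})$ for $k'/n\to\alpha(q)$, with $c=c(q)$.

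Under the Plancherel measure, the contents $j-i$ are $O(\sqrt n)$ with probability tending to one, and $n^{-2}\sum(j-i)^2\to1/2$ in probability ([LS], [VK]). By Kerov's theorem [Ker], $n^{-1}\sum(j-i)$ converges in law to a centred Gaussian variable $\xi$ of variance $1/2$. Taking the logarithm of the product in (0.2), we get
$$\log\prod_{(i,j)\in\lambda}\Bigl(1+\frac{j-i}N\Bigr)=\frac cn\sum_{(i,j)\in\lambda}(j-i)-\frac{c^2}4+o(1)\tag{A.1}$$
in probability.

The density of $\mu_W$ with respect to the Plancherel measure differs from this product by $o(1)$ in $L^1$. This proves (0.4). It also gives
$$\operatorname{dist}(W,\mathbb C[\mathbb S_n])\to\mathbf E\bigl(1-e^{c\xi-c^2/4}\bigr)_+=\operatorname{erf}(c/4),$$
which is (0.5). The limiting density is positive and has mean one. By Le Cam's first lemma, $\mu_W$ and the Plancherel measure are mutually contiguous, and so they have the same limit shape.

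Johansson ([J], Theorem 1.7) proved that for the Schur–Weyl measure in this range, $n^{-1/6}(\lambda_1-2\sqrt n)$ converges to the Tracy–Widom law of the Gaussian unitary ensemble. The same therefore holds for $\mu_W$.

Finally, let $W=H^{2k}(\overline M_{0,n})$ with $k$ arbitrary. Theorem 2.2 transfers to $W$ the following known results on tensor powers.

a) If $k'$ is fixed and $N=k'+1$, the numbers $(\lambda_i-n/N)/\sqrt{n/N}$, $i\le N$, converge jointly to the eigenvalues of a traceless Gaussian Hermitian $N\times N$ matrix ([J], Theorem 1.6).

b) If $\sqrt n/k'\to\gamma\in[0,\infty)$, the diagram scaled by $n^{-1/2}$ converges in probability to Biane's shape with parameter $\gamma$ [B]. This is the Logan–Shepp–Vershik–Kerov shape exactly when $\gamma=0$.

If $k'=o(\sqrt n)$, the diagram has at most $k'+1$ rows with probability tending to one. Thus $H^{2k}(\overline M_{0,n})$ has the limit shape of the regular representation if and only if
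$$\min(k,\,n-3-k)/\sqrt n\to\infty.\tag{A.2}$$
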